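\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}
\newenvironment{guide}{\begin{quote}\footnotesize}{\end{quote}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Leb}{\mathbf{L}}
\newcommand{\Hloc}{\mathbf{H}_q^{\mathrm{loc}}}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\dens}{\boldsymbol{\Theta}^m}
\newcommand{\vol}{\boldsymbol{\alpha}(m)}
\newcommand{\wD}[2]{#1\,\mathbf{D}#2}
\newcommand{\ud}{\,\mathrm{d}}
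\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rellich's theorem on varifolds by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menne's Rellich type embedding theorem for generalised weakly differentiable
functions on a rectifiable varifold is deduced from the monotonicity inequality
and Fubini's theorem. No isoperimetric or Poincar\'e inequality enters, and the
lower density bound in the original statement turns out to be superfluous.

As a complement, a short proof is given of Menne's theorem that the geodesic
distance is a continuous Sobolev function when the density is bounded below and
the mean curvature is critically summable.
\end{abstract}

\paragraph{MSC-classes 2020} 46E35 (Primary); 49Q15, 53C22 (Secondary).

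\section*{Introduction}

\subsection*{Overview}
The compact embeddings of Sobolev spaces on varifolds into Lebesgue spaces,
obtained by Menne in \cite{Men16b}, derive from one compactness theorem for
generalised weakly differentiable functions, Theorem~B of that paper. The
principal aim here is a short proof of this theorem. It is contained in
\ref{lem:mean}--\ref{thm:rellich}.

The idea is to regard a function $g$ with $0\le g\le 1$ as a multiplicity on the
varifold $V$. A bound on the derivative of $g$ gives a bound on the first
variation of the weighted varifold $gV$. By monotonicity, $g$ is then bounded
from above by its averages over balls of radius $r$, up to an error whose
integral is of order $r$. Averages converge under weak convergence. Hence a
weakly convergent sequence of such functions cannot overshoot its limit. Since
the integrals converge, it cannot undershoot either.

The same inequality also helps to shorten the proof of the other main positive
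result of \cite{Men16b}, Theorem~C on the geodesic distance.

\subsection*{Hypotheses}
The three sets of hypotheses below are those of \cite{Men16b}. Symbols are
explained in Section~\ref{sec:notation}.

\begin{citing}[General hypothesis]
The integers $m$ and $n$ satisfy $1\le m\le n$, the set $U\subset\R^n$ is open,
$V$ is an $m$ dimensional rectifiable varifold in $U$ such that $\|\delta V\|$
is a Radon measure, and $Y$ is a normed space of finite dimension.
\end{citing}

\begin{citing}[Density hypothesis]
In addition, $\dens(\|V\|,\cdot)\ge1$ holds $\|V\|$ almost everywhere.
\end{citing}

\begin{citing}[Mean curvature hypothesis]
In addition, if $m>1$, then $\|\delta V\|=|\mathbf h|\,\|V\|$ with
$\mathbf h\in\Leb_m^{\mathrm{loc}}(\|V\|,\R^n)$. One lets
$\psi=|\mathbf h|^m\|V\|$ if $m>1$ and $\psi=\|\delta V\|$ if $m=1$.
\end{citing}

\subsection*{Known results}
The original proof of the compactness theorem, see
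\cite[4.3--4.8]{Men16b}, shows that the functions are uniformly Lipschitzian
on large sets. It combines an iteration of medians over dyadic scales with
Egoroff's theorem and a maximal function estimate. Its main input is the Sobolev
Poincar\'e inequality \cite[10.1]{Men16a}, used with a parameter adapted to the
density at each point. That inequality rests on the relative isoperimetric
inequality of \cite{Men16a} and requires the density hypothesis.

Two related results should be mentioned. Guo proves a Rellich theorem along
converging sequences of stationary integral varifolds in
\cite[Lemma~4.5]{Guo24}. Strong compactness of projected weight measures is the
subject of Allard's strong constancy lemma \cite{All86}; the version of
De~Philippis, De~Rosa, and Ghiraldin \cite[\S\,3]{DDG18} is proven with singular
integrals.

The tools used below are classical. The monotonicity inequality is Allard's
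\cite[5.1]{All72}, and its weighted forms go back to Michael and Simon
\cite{MS73}; see also \cite[\S\S\,17--18]{Sim83}. Allard already applies it along
a sequence of varifolds to compare their densities with that of the limit, see
\cite[5.4, 5.6]{All72}. Comparing a function with its averages is the usual route
to Rellich's theorem in Euclidean space. The contribution of
Section~\ref{sec:rellich} is the observation that the one-sided comparison
supplied by monotonicity is enough.

For the geodesic distance, the proof in \cite[\S\,6]{Men16b} draws on the local
connectedness, differentiability, oscillation, and finiteness theorems
\cite[6.14, 11.2, 11.4, 13.1, 14.2]{Men16a}. Section~\ref{sec:geodesic} replaces
them by the monotonicity inequality and a lower bound on the measure of
intrinsic balls. The differential inequality behind that bound is the one Allard
uses for Euclidean balls in \cite[8.3]{All72}. Lower measure bounds also underlie
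the diameter estimates of Topping \cite{Top08} and of Menne and Scharrer
\cite{MS17}. The use of chain distances, of Mazur's lemma, and of nearly shortest
paths is taken over from \cite{Men16b}.

\subsection*{Results of the present paper}

\subsubsection*{A Rellich type embedding theorem, see Section \ref{sec:rellich}}
The main theorem is \cite[Theorem~B]{Men16b} with the density hypothesis removed.

\begin{citing}[Theorem I, see \ref{thm:rellich}]
Suppose the general hypothesis holds, $f_i\in\T(V,Y)$ for $i=1,2,3,\ldots$, and,
for every compact $K\subset U$,
\begin{gather*}
\lim_{t\to\infty}\sup_i\|V\|(K\cap\{|f_i|>t\})=0,\\
\sup_i\int_{K\cap\{|f_i|\le t\}}\|\wD V{f_i}\|\ud\|V\|<\infty
\quad\text{for $0\le t<\infty$}.
\end{gather*}

Then some subsequence of $f_i$ converges locally in $\|V\|$ measure to a $\|V\|$
measurable $Y$ valued function.
\end{citing}

The compact embedding \cite[Corollary~B]{Men16b} follows as in that paper, see
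\ref{cor:embedding}.

\subsubsection*{Geodesic distance, see Section \ref{sec:geodesic}}
Let $X=\spt\|V\|$ and let $\varrho(a,x)$ be the infimum of the lengths of paths
in $X$ from $a$ to $x$. Denote by $W$ the $2m$ dimensional varifold in $U\times U$
which is the image of $V\times V$ under the map
$((x_1,S_1),(x_2,S_2))\mapsto((x_1,x_2),S_1\times S_2)$. The next statement is
\cite[Theorem~C]{Men16b}.

\begin{citing}[Theorem II, see \ref{thm:geodesic}]
Suppose all three hypotheses hold, $X$ is connected, and $1\le q<\infty$.

Then $\varrho$ is a continuous metric on $X$, $\varrho\in\Hloc(W,\R)$, and, for
$\|W\|$ almost all $z$,
\[
|\wD W\varrho(z)(w_1,w_2)|\le|w_1|+|w_2|\quad\text{for $w_1,w_2\in\R^n$}.
\]
Moreover, for each $a\in X$, the function $\varrho(a,\cdot)$ belongs to
$\Hloc(V,\R)$ and $|\wD V{(\varrho(a,\cdot))}|=1$ holds $\|V\|$ almost everywhere.
\end{citing}

The remaining named theorems of \cite{Men16b} are not reconsidered.

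\subsection*{Logical prerequisites}
No result of \cite{Men16b} is used. Theorem~I needs only the definition
\ref{def:T} and the measure theory recalled in \ref{facts:density}. Theorem~II
additionally uses the description of the weak derivative of a Lipschitzian
function, see \ref{facts:lip}, and Allard's isoperimetric inequality, see
\ref{facts:iso}. The Sobolev inequality of \cite{Men16a} appears only in
\ref{cor:embedding}, whose statement involves its constant.

\section{Notation}\label{sec:notation}

The notation is essentially that of \cite{Fed69} and \cite{All72}. Open and
closed balls are written $\oball ar$ and $\cball ar$, and $\vol$ is the volume
of the unit ball of $\R^m$. The symbols $\mathscr E$ and $\mathscr D$ denote
smooth functions and smooth functions with compact support. \emph{Local
convergence in measure} means convergence in measure on every compact subset
of~$U$.

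An $m$ dimensional varifold $V$ in $U$ has weight $\|V\|$ and first variation
\[
\delta V(\theta)=\int S_\natural\bullet\Der\theta(x)\ud V(x,S)
\quad\text{for $\theta\in\mathscr D(U,\R^n)$},
\]
where $S_\natural$ is the orthogonal projection onto the plane $S$. If the
variation measure $\|\delta V\|$ is a Radon measure, then $\delta V$ extends to
bounded $\|\delta V\|$ measurable $\theta$ with compact support, and
$|\delta V(\theta)|\le\int|\theta|\ud\|\delta V\|$. Notice that
$\spt\|\delta V\|\subset\spt\|V\|$. If $g\ge0$ is bounded and $\|V\|$ measurable,
then $gV$ is the varifold with density $g(x)$ with respect to $V$. For
rectifiable $V$, the orthogonal projection onto the approximate tangent plane
at $x$ is called $P(x)$.

\begin{miniremark}\label{facts:density}
If $V$ is rectifiable, then the density
\[
\dens(\|V\|,a)=\lim_{r\to0+}\vol^{-1}r^{-m}\|V\|\,\oball ar
\]
exists and is positive and finite for $\|V\|$ almost all $a$, see
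\cite[3.5\,(1)]{All72}. By the differentiation theory of Radon measures
\cite[2.8.18, 2.9.5--2.9.9]{Fed69}, $\|V\|$ almost all points are Lebesgue points
of a given locally summable function. In particular,
\[
\dens(\|gV\|,a)=g(a)\,\dens(\|V\|,a)\quad\text{for $\|V\|$ almost all $a$}.
\]
By the same theory, a given Radon measure $\phi$ satisfies
$\phi\,\oball ar=O(r^m)$ as $r\to0+$ for $\|V\|$ almost all $a$.
\end{miniremark}

\begin{miniremark}[see {\cite[8.3]{Men16a}}]\label{def:T}
Assume the general hypothesis. The class $\T(V,Y)$ consists of the $Y$ valued
$\|V\|+\|\delta V\|$ measurable functions $f$ admitting a $\|V\|$ measurable
$\Hom(\R^n,Y)$ valued function $\wD Vf$ with two properties. It is $\|V\|$
summable over $K\cap\{|f|\le t\}$ for compact $K\subset U$ and $t<\infty$, and
\[
\delta V((\gamma\circ f)\theta)
=\int\gamma(f(x))\,S_\natural\bullet\Der\theta(x)\ud V(x,S)
+\int\big(\Der\gamma(f)\circ\wD Vf\big)(\theta)\ud\|V\|
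\]
whenever $\theta\in\mathscr D(U,\R^n)$, $\gamma\in\mathscr E(Y,\R)$, and
$\spt\Der\gamma$ is compact.

If $g=\gamma\circ f\ge0$, the first integral equals $\delta(gV)(\theta)$.
Therefore, for open $G\subset U$,
\begin{equation}\label{eq:variation}
\|\delta(gV)\|(G)\le\int_Gg\ud\|\delta V\|
+\int_G|\Der\gamma(f)\circ\wD Vf|\ud\|V\|.
\end{equation}
\end{miniremark}

\begin{guide}
The last two items of this section are not needed for Theorem~I.
\end{guide}

\begin{miniremark}\label{facts:lip}
A locally Lipschitzian $g:U\to Y$ belongs to $\T(V,Y)$, and $\wD Vg$ is $\|V\|$
almost equal to its $(\|V\|,m)$ approximate differential composed with $P$, see
\cite[8.7]{Men16a}. Hence the following statements hold $\|V\|$ almost
everywhere. Firstly, $\wD Vg=\wD Vg\circ P$. Secondly, $\wD Vg$ vanishes on any
given level set of $g$. Thirdly, if $Y=\R$ and $g|\spt\|V\|$ has Lipschitz
constant at most $\lambda$ near $x$ with respect to a norm $\nu$, then
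$|\wD Vg(x)(w)|\le\lambda\,\nu(P(x)w)$ for $w\in\R^n$.
\end{miniremark}

\begin{miniremark}
Let $1\le q<\infty$. The space $\Hloc(V,Y)$ consists of those $f\in\T(V,Y)$ such
that, for each compact $K\subset U$, the sum
\[
\int_K|f-g|^q\ud(\|V\|+\|\delta V\|)+\int_K\|\wD Vf-\wD Vg\|^q\ud\|V\|
\]
can be made arbitrarily small with $g:U\to Y$ locally Lipschitzian. If this is
possible with $U$ in place of $K$ and with $g$ Lipschitzian of compact support,
one writes $f\in\mathbf H_q^\diamond(V,Y)$.
\end{miniremark}

\section{Rellich type embeddings}\label{sec:rellich}

This section contains the proof of Theorem~I.

\begin{guide}
The monotonicity inequality is recalled first, together with its proof.
\end{guide}

\begin{lemma}\label{lem:mean}
Suppose $V$ is an $m$ dimensional varifold in $U$, $\|\delta V\|$ is a Radon
measure, $\cball ar\subset U$, and $\dens(\|V\|,a)$ exists.

Then
\[
\vol\,\dens(\|V\|,a)\le r^{-m}\|V\|\,\oball ar
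+\int_0^rt^{-m}\|\delta V\|\,\oball at\ud t.
\]
\end{lemma}

\begin{proof}
Assume $a=0$. Let $\varphi:\R\to[0,1]$ be smooth and nonincreasing, equal to $1$
near $0$ and to $0$ near $1$. For $0<t\le r$, the vector field
$\theta_t(x)=\varphi(|x|/t)x$ satisfies
\[
S_\natural\bullet\Der\theta_t(x)
\ge m\varphi(|x|/t)+\varphi'(|x|/t)|x|/t
=-t^{m+1}\partial_t\big(t^{-m}\varphi(|x|/t)\big)
\]
for every $m$ dimensional plane $S$. Since
$\delta V(\theta_t)\le t\,\|\delta V\|\,\oball0t$, it follows that
\[
-\frac{\mathrm d}{\mathrm dt}\Big(t^{-m}\int\varphi(|x|/t)\ud\|V\|\,x\Big)
\le t^{-m}\|\delta V\|\,\oball0t.
\]
Integrate from $s$ to $r$, let $\varphi$ tend to the characteristic function of
$(-\infty,1)$, and then let $s\to0+$.
\end{proof}

\begin{guide}
The next theorem carries the whole argument. It makes no assumption on
$\delta V$ itself.
\end{guide}

\begin{theorem}\label{thm:multiplicity}
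Suppose $V$ is an $m$ dimensional rectifiable varifold in $U$, $g_i$ are $\|V\|$
measurable functions with $0\le g_i\le1$, and
\[
\sup_i\|\delta(g_iV)\|(K)<\infty\quad\text{for every compact $K\subset U$}.
\]

Then a subsequence of $g_i$ converges locally in $\|V\|$ measure.
\end{theorem}

\begin{proof}
Abbreviate
\[
\mu=\|V\|,\qquad\vartheta=\vol\,\dens(\mu,\cdot),\qquad
M_rh(a)=r^{-m}\int_{\oball ar}h\ud\mu.
\]
After passing to a subsequence, $g_i$ converges weakly$^*$ in $\Leb_\infty(\mu)$
to some $g$ with $0\le g\le1$. By \ref{facts:density}, the increasing compact
sets
\[
A_j=\big\{a:\text{$|a|\le j$, $\oball a{2/j}\subset U$, and
$\mu\,\oball at\le jt^m$ for $0<t\le2/j$}\big\}
\]
cover $\mu$ almost all of $U$, and $\vartheta>0$ almost everywhere. It therefore
suffices to fix $j$ and to prove $\int_A\vartheta|g_i-g|\ud\mu\to0$ for $A=A_j$.

Let $K=\{x:\dist(x,A)\le1/j\}$ and $\kappa=\sup_i\|\delta(g_iV)\|(K)$. If
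$t\le1/j$, then any ball $\oball xt$ meeting $A$ lies in $\oball a{2t}$ for some
$a\in A$. Hence Fubini's theorem gives
\[
\int_A\|\delta(g_iV)\|\,\oball at\ud\mu\,a
=\int_K\mu(A\cap\oball xt)\ud\|\delta(g_iV)\|\,x\le j(2t)^m\kappa.
\]
For $\mu$ almost all $a\in A$, one has $\vol\,\dens(\|g_iV\|,a)=\vartheta(a)g_i(a)$.
Applying \ref{lem:mean} to $g_iV$ at these points and integrating over $A$, one
obtains
\begin{equation}\label{eq:key}
\int_A(\vartheta g_i-M_rg_i)^+\ud\mu\le2^mj\kappa r\quad\text{for $0<r\le1/j$}.
\end{equation}

On $A$, the functions $\vartheta$, $M_rg_i$, and $M_rg$ are bounded by $j$, and
$M_rg_i\to M_rg$ pointwise as $i\to\infty$ by weak$^*$ convergence. So
\eqref{eq:key} and dominated convergence yield
\[
\limsup_{i\to\infty}\int_A\vartheta(g_i-g)^+\ud\mu
\le2^mj\kappa r+\int_A|M_rg-\vartheta g|\ud\mu.
\]
The right hand side tends to $0$ as $r\to0+$, because $M_rg\to\vartheta g$ almost
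everywhere by \ref{facts:density}. Finally, $\int_A\vartheta(g_i-g)\ud\mu\to0$ by
weak$^*$ convergence, and $|y|=2y^+-y$ for $y\in\R$.
\end{proof}

\begin{guide}
It remains to truncate.
\end{guide}

\begin{theorem}\label{thm:rellich}
Suppose $V$, $Y$, and $f_i$ satisfy the hypotheses of Theorem~I.

Then a subsequence of $f_i$ converges locally in $\|V\|$ measure to a $\|V\|$
measurable $Y$ valued function.
\end{theorem}

\begin{proof}
Assume $Y=\R^l$. For each positive integer $k$, choose $\tau_k\in\mathscr D(Y,Y)$
with $\tau_k(y)=y$ for $|y|\le k$. Each coordinate of $\tau_k$ becomes a function
$\gamma:Y\to[0,1]$ after multiplication by a small positive number and addition
of $1/2$. If $\spt\tau_k\subset\cball0t$, then \eqref{eq:variation} shows that
$g_i=\gamma\circ f_i$ satisfies
\[
\|\delta(g_iV)\|(G)\le\|\delta V\|(G)
+(\Lip\gamma)\int_{G\cap\{|f_i|\le t\}}\|\wD V{f_i}\|\ud\|V\|.
\]
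This is bounded in $i$ whenever the open set $G$ has compact closure in $U$. By
\ref{thm:multiplicity} and a diagonal argument, one may thus assume that
$\tau_k\circ f_i$ converges locally in measure as $i\to\infty$ for every $k$.

For compact $K\subset U$ and $\varepsilon>0$, it follows that
\[
\limsup_{i,j\to\infty}\|V\|(K\cap\{|f_i-f_j|>\varepsilon\})
\le2\sup_i\|V\|(K\cap\{|f_i|>k\}),
\]
and the right hand side tends to $0$ as $k\to\infty$. Hence $f_i$ is a Cauchy
sequence in measure on every compact subset of $U$, and so converges locally in
measure.
\end{proof}

\begin{remark}
Rectifiability cannot be dropped, although \ref{def:T} is meaningful without it,
see \cite[4.2]{MS18}. Indeed, let $m<n$ and let $V$ be the product of Lebesgue
measure on $\R^n$ with the Dirac measure at a plane $S$. If $w$ is a unit normal
of $S$, then the functions $\sin(i\,w\bullet x)$ have weak derivative zero, yet no
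subsequence converges locally in measure.
\end{remark}

\begin{corollary}\label{cor:embedding}
Suppose all three hypotheses hold, $\Lambda$ is the constant $\Gamma(n)$ of
\cite[10.1]{Men16a}, $\|V\|(U)<\infty$, $\psi(U)\le\Lambda^{-1}$, $1\le q<m$, and
$1\le\alpha<q^*=mq/(m-q)$.

Then every sequence $f_i\in\mathbf H_q^\diamond(V,Y)$ with
$\sup_i\int\|\wD V{f_i}\|^q\ud\|V\|<\infty$ has a subsequence converging in
$\Leb_\alpha(\|V\|,Y)$.
\end{corollary}

\begin{proof}
Under these hypotheses, the Sobolev inequality \cite[10.1\,(2c)]{Men16a} yields
\[
\Big(\int|g|^{q^*}\ud\|V\|\Big)^{1/q^*}
\le\frac{\Lambda}{m-q}\Big(\int\|\wD Vg\|^q\ud\|V\|\Big)^{1/q}
\]
for Lipschitzian $g:U\to Y$ with compact support. By Fatou's lemma it extends to
$\mathbf H_q^\diamond(V,Y)$, so $f_i$ is bounded in $\Leb_{q^*}(\|V\|,Y)$. As
$\|V\|(U)<\infty$, \ref{thm:rellich} provides a subsequence converging in $\|V\|$
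measure. H\"older's inequality improves this to convergence in
$\Leb_\alpha(\|V\|,Y)$.
\end{proof}

\section{Geodesic distance}\label{sec:geodesic}

This section contains the proof of Theorem~II. Throughout, $\mu=\|V\|$ and
$X=\spt\mu$. Real valued Lipschitzian functions on subsets of $U$ will be extended
to $U$ whenever convenient, see \cite[2.10.44]{Fed69}.

\begin{miniremark}\label{facts:iso}
The isoperimetric inequality, see \cite[7.1]{All72} or \cite[3.5]{MS18}, provides
$0<\Gamma<\infty$ with the following property. Every $m$ dimensional varifold $V'$
in $\R^n$ with compact support and $\|\delta V'\|(\R^n)<\infty$ satisfies
\[
\|V'\|(\{\dens(\|V'\|,\cdot)\ge1\})
\le\Gamma\,\|V'\|(\R^n)^{1/m}\,\|\delta V'\|(\R^n).
\]
\end{miniremark}

\begin{miniremark}\label{facts:chains}
Let $Z$ be a compact subset of $\R^n$, equipped with some norm $\nu$. For
$\delta>0$ and $x,y\in Z$, define $\sigma_\delta(x,y)\in[0,\infty]$ as the infimum
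of $\sum_i\nu(x_i-x_{i-1})$ over all finite chains in $Z$ from $x$ to $y$ with
$\nu(x_i-x_{i-1})\le\delta$. Then $\sigma_\delta$ is symmetric and obeys the
triangle inequality. Also $\sigma_\delta(x,y)\ge\nu(x-y)$, with equality if
$\nu(x-y)\le\delta$. Hence $\sigma_\delta:Z\times Z\to[0,\infty]$ is continuous.
As $\delta\to0+$, it increases to a lower semicontinuous function $\sigma$.

If $\sigma(x,y)<\infty$, then some path in $Z$ of length at most $\sigma(x,y)$
joins $x$ to $y$. To see this, parametrise the polygons of nearly optimal chains
by arc length and apply Ascoli's theorem as $\delta\to0+$. In particular,
$\varrho\le\sigma$ on $Z\times Z$ if $Z\subset X$ and $\nu$ is the Euclidean norm.
\end{miniremark}

\begin{guide}
Intrinsic balls carrying little curvature have large measure.
\end{guide}

\begin{lemma}\label{lem:balls}
Suppose all three hypotheses hold, $K\subset U$ is compact, $\sigma$ is associated
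to $Z=X\cap K$ and the Euclidean norm, $x\in X$, $\cball xr\subset\Int K$, and the
set $E=\{y\in Z:\sigma(x,y)\le r\}$ satisfies $\psi(E)<(2\Gamma)^{-m}$.

Then $\mu(E)\ge(r/(2m\Gamma))^m$.
\end{lemma}

\begin{proof}
The sets $E_\delta=\{y\in Z:\sigma_\delta(x,y)\le r\}$ decrease to $E$. It thus
suffices to estimate $\mu(E_\delta)$ when $\psi(E_\delta)\le(2\Gamma)^{-m}$. Let
$u=\sigma_\delta(x,\cdot)$ and $v(t)=\mu(\{u\le t\})$. Then $v(t)>0$ for $t>0$,
because $u(y)=|y-x|$ near $x$.

Given $0<t<s<r$, define $g=\min\{1,(s-u)^+/(s-t)\}$ on $Z$ and $g=0$ on
$X\setminus Z$. This function vanishes outside $\cball xr$ and locally has
Lipschitz constant at most $1/(s-t)$, so it is Lipschitzian on $X$. Apply
\eqref{eq:variation} with $f=g$ and $\gamma$ equal to the identity on $[0,1]$. By
\ref{facts:lip} and H\"older's inequality,
\[
\|\delta(gV)\|(U)\le\psi(E_\delta)^{1/m}v(s)^{1-1/m}+\frac{v(s)-v(t)}{s-t}.
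\]
The varifold $gV$ has total weight at most $v(s)$, and it has density at least $1$
at $\mu$ almost all points of $\{u\le t\}$. Hence \ref{facts:iso} gives
\[
v(t)\le\frac{v(s)}2+\Gamma v(s)^{1/m}\,\frac{v(s)-v(t)}{s-t}.
\]
Letting $s\to t+$, one finds $(v^{1/m})'(t)\ge1/(2m\Gamma)$ at every $t\in(0,r)$
where $v$ is differentiable. Since $v^{1/m}$ is nondecreasing, integration yields
the claim.
\end{proof}

\begin{guide}
Membership in the Sobolev space is a general fact about continuous functions
controlled by length. The norm is left free so as to cover $V$ and $W$ at once.
\end{guide}

\begin{lemma}\label{lem:sobolev}
Suppose the general hypothesis holds, $1\le q<\infty$, $\nu$ is a norm on $\R^n$
with $\nu\circ P(x)\le\nu$ for $\mu$ almost all $x$, $f:X\to\R$ is continuous, and
$|f(x)-f(y)|$ never exceeds the $\nu$ length of a path in $X$ from $x$ to $y$.

Then $f\in\Hloc(V,\R)$ and, for $\mu$ almost all $x$,
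\[
\wD Vf(x)=\wD Vf(x)\circ P(x),\qquad
|\wD Vf(x)(w)|\le\nu(w)\quad\text{for $w\in\R^n$}.
\]
Moreover, $f-\ell\in\T(V,\R)$ with derivative $\wD Vf-\Der\ell\circ P$ whenever
$\ell$ is affine.
\end{lemma}

\begin{proof}
Let $K\subset U$ be compact and $Z=X\cap K$. Define
\[
f_\delta(x)=\min\{f(y)+\sigma_\delta(y,x):y\in Z\}\quad\text{for $x\in Z$}.
\]
Then $\min_Zf\le f_\delta\le f$, and $f_\delta$ has $\nu$ Lipschitz constant at
most $1$ on sets of $\nu$ diameter at most $\delta$. Moreover, $f_\delta$
increases as $\delta\to0+$. Fix $x$ and let $y$ be an accumulation point, as
$\delta\to0+$, of points attaining the minimum. Since
$\sigma_\delta\ge\sigma_\varepsilon$ for $\delta\le\varepsilon$ and
$\sigma_\varepsilon$ is continuous,
\[
\lim_{\delta\to0+}f_\delta(x)\ge f(y)+\sup_{\varepsilon>0}\sigma_\varepsilon(y,x)
=f(y)+\sigma(y,x)\ge f(x),
\]
the last step by \ref{facts:chains}. So $f_\delta\to f$ uniformly on $Z$ by Dini's
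theorem.

Now exhaust $U$ by increasing compact sets $K_j$ whose interiors cover $U$. One
obtains Lipschitzian functions $g_j:U\to\R$ with $|g_j-f|\le1/j$ on $X\cap K_j$.
By \ref{facts:lip}, they satisfy $|\wD V{g_j}(x)(w)|\le\nu(w)$ for $w\in\R^n$ at
$\mu$ almost all $x\in\Int K_j$. Along a subsequence, $\wD V{g_j}$ converges
weakly$^*$ in $\Leb_\infty$ on each compact subset of $U$. The limit $F$ obeys the
same bound, and $F=F\circ P$.

Since $g_j\to f$ locally uniformly on $X$, the identity in \ref{def:T} for
$g_j-\ell$ passes to the limit. Thus $f-\ell\in\T(V,\R)$ with derivative
$F-\Der\ell\circ P$; in particular $\wD Vf=F$. By Mazur's lemma, convex
combinations of the $g_j$ provide the approximation required for
$f\in\Hloc(V,\R)$.
\end{proof}

\begin{theorem}\label{thm:geodesic}
Suppose all three hypotheses hold, $X$ is connected, and $1\le q<\infty$.

Then $\varrho$ has the properties listed in Theorem~II.
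\end{theorem}

\begin{proof}
\emph{Continuity.} Suppose $a,x_i\in X$ and $x_i\to a$, but $\varrho(a,x_i)$ does
not tend to $0$. Choose $K=\cball aR\subset U$ with
$\psi(K\setminus\{a\})<(2\Gamma)^{-m}$, and let $\sigma$ be associated to
$Z=X\cap K$. Passing to a subsequence, one finds $0<r<R/2$ with
$\varrho(a,x_i)>2r$ and $|x_i-a|<R/2$ for all $i$. The sets
$E_i=\{y\in Z:\sigma(x_i,y)\le r\}$ then omit $a$, so
$\mu(E_i)\ge(r/(2m\Gamma))^m$ by \ref{lem:balls}. Since $\mu(K)<\infty$, some point
$y$ lies in infinitely many $E_i$. Lower semicontinuity gives $\sigma(a,y)\le r$.
Hence $\varrho(a,x_i)\le2r$ for those $i$, a contradiction.

Thus $\varrho(a,x)\to0$ as $x\to a$. Consequently the classes of the equivalence
relation $\varrho<\infty$ are open in $X$, and $\varrho$ is finite by
connectedness. It is continuous by the triangle inequality, and it is a metric
because $\varrho(a,x)\ge|x-a|$.

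\emph{Sobolev regularity.} Lemma \ref{lem:sobolev} with the Euclidean norm applies
to $\varrho(a,\cdot)$. The product $W$ is rectifiable, with weight $\mu\times\mu$
and tangent projections $P(x_1)\times P(x_2)$. By Fubini's theorem,
$\|\delta W\|\le\|\delta V\|\times\mu+\mu\times\|\delta V\|$. Let
$\nu(w_1,w_2)=|w_1|+|w_2|$. These projections do not increase $\nu$, and the $\nu$
length of a path in $X\times X$ is the sum of the lengths of its two components.
So \ref{lem:sobolev} also applies to $W$, $\nu$, and $\varrho$.

\emph{The derivative has norm one.} Let $f=\varrho(a,\cdot)$; it is already known
that $|\wD Vf|\le1$. By \ref{facts:density} and \ref{lem:sobolev}, $\mu$ almost
every $x\in X$ has the following properties: $x\ne a$, $\psi(\{x\})=0$,
$\dens(\mu,x)$ exists and is finite, and, with $L=\wD Vf(x)$,
\begin{equation}\label{eq:lebesgue}
\|\delta V\|\,\oball xt=O(t^m),\qquad
\int_{\oball xt}|\wD Vf-L\circ P|\ud\mu=o(t^m)\qquad\text{as $t\to0+$}.
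\end{equation}
Suppose $|L|<1$ at such a point. Define
\[
\varepsilon=(1-|L|)/4,\qquad e(z)=f(z)-f(x)-L(z-x)\quad\text{for $z\in X$}.
\]

Choose $\gamma\in\mathscr D(\R,\R)$ with $0\le\gamma\le1$, $\gamma(0)=1$, and
$\gamma=0$ on $(-\infty,-\varepsilon]$, and let $g_r=\gamma(e/r)$. Since
$\wD Ve=\wD Vf-L\circ P$, \eqref{eq:variation} and \eqref{eq:lebesgue} imply
\[
\int_0^{2r}t^{-m}\|\delta(g_rV)\|\,\oball xt\ud t\le O(r)+r^{-1}o(r)=o(1)
\quad\text{as $r\to0+$}.
\]
As $g_r$ is continuous and $g_r(x)=1$, the varifolds $g_rV$ and $V$ have the same
density at $x$. Applying \ref{lem:mean} to $g_rV$ on $\oball x{2r}$ therefore gives
\begin{equation}\label{eq:small}
\mu(\oball x{2r}\cap\{e\le-\varepsilon r\})
\le\int_{\oball x{2r}}(1-g_r)\ud\mu=o(r^m).
\end{equation}

On the other hand, for $0<r<f(x)$, take a path in $X$ from $a$ to $x$ of length at
most $f(x)+\varepsilon r$. Let $y$ be its point at which the remaining length
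equals $r$. Then $|y-x|\le r$ and $f(y)\le f(x)-r+\varepsilon r$. Every $z\in X$
with $\varrho(y,z)\le\varepsilon r$ thus lies in $\oball x{2r}$ and satisfies
\[
e(z)\le-r+2\varepsilon r+|L|(1+\varepsilon)r\le-\varepsilon r.
\]
For small $r$, one may apply \ref{lem:balls} with $K$, $x$, and $r$ replaced by
$\cball x{2r}$, $y$, and $\varepsilon r$. It shows that these points $z$ have
measure at least $(\varepsilon r/(2m\Gamma))^m$, contrary to \eqref{eq:small}.
\end{proof}

\begin{thebibliography}{Men16b}

\bibitem[All72]{All72}
W.~K. Allard.
On the first variation of a varifold.
\emph{Ann. of Math. (2)} 95 (1972), 417--491.

\bibitem[All86]{All86}
W.~K. Allard.
An integrality theorem and a regularity theorem for surfaces whose first
variation with respect to a parametric elliptic integrand is controlled.
\emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.

\bibitem[DDG18]{DDG18}
G.~De~Philippis, A.~De~Rosa, and F.~Ghiraldin.
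Rectifiability of varifolds with locally bounded first variation with respect to
anisotropic surface energies.
\emph{Comm. Pure Appl. Math.} 71 (2018), 1123--1148. arXiv:1609.01908.

\bibitem[Fed69]{Fed69}
H.~Federer.
\emph{Geometric measure theory}.
Springer, New York, 1969.

\bibitem[Guo24]{Guo24}
Y.~Guo.
Green functions on stationary varifolds.
arXiv:2404.00119.

\bibitem[Men16a]{Men16a}
U.~Menne.
Weakly differentiable functions on varifolds.
\emph{Indiana Univ. Math. J.} 65 (2016), 977--1088. arXiv:1411.3287.

\bibitem[Men16b]{Men16b}
U.~Menne.
Sobolev functions on varifolds.
\emph{Proc. Lond. Math. Soc. (3)} 113 (2016), 725--774. arXiv:1509.01178.

\bibitem[MS17]{MS17}
U.~Menne and C.~Scharrer.
A priori bounds for geodesic diameter. Part III. A Sobolev-Poincar\'e inequality
and applications to a variety of geometric variational problems.
arXiv:1709.05504.

\bibitem[MS18]{MS18}
U.~Menne and C.~Scharrer.
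An isoperimetric inequality for diffused surfaces.
\emph{Kodai Math. J.} 41 (2018), 70--85. arXiv:1612.03823.

\bibitem[MiS73]{MS73}
J.~H. Michael and L.~M. Simon.
Sobolev and mean-value inequalities on generalized submanifolds of $R^n$.
\emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.

\bibitem[Sim83]{Sim83}
L.~Simon.
\emph{Lectures on geometric measure theory}.
Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem[Top08]{Top08}
P.~Topping.
Relating diameter and mean curvature for submanifolds of Euclidean space.
\emph{Comment. Math. Helv.} 83 (2008), 539--546.

\end{thebibliography}

\end{document}
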